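\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\Real}{\mathbb R}
\newcommand{\LL}{\mathfrak L}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title{Universal inequalities for the variational eigenvalues\\ of the $p$-Laplacian}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We extend the inequality of Payne, P\'olya and Weinberger to the higher
variational eigenvalues of the Dirichlet $p$-Laplacian, $1<p<\infty$.
On every bounded open set in $\Real^d$ the $p$-th roots of consecutive
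Dr\'abek--Robinson eigenvalues have ratio at most $9$. Each of the usual
minimax sequences satisfies
$\lambda_n^{1/p}\le C(n/k)^{1/d}\lambda_k^{1/p}$ for $n\ge k$, with the
Weyl exponent and a constant independent of $p$ and $d$. We also determine
how the best bound on $\lambda_2/\lambda_1$ behaves as $d\to\infty$.
For $p\ge2$ it is $1+2p/d+o(1/d)$, and balls are asymptotically optimal.
For $p<2$ it exceeds $1$ by a quantity of exact order $d^{-p/2}$, which
balls do not attain.
\end{abstract}

\section{Introduction}

An inequality among eigenvalues is called universal when the domain does
not appear in it. For the Dirichlet Laplacian in $\Real^d$ the prototype is
$\lambda_{k+1}\le(1+4/d)\lambda_k$ \cite{PPW,Th}. Commutator identities
explain and sharpen this bound \cite{HaSt}, and they lead to estimates of
$\lambda_n/\lambda_1$, and of ratios of means of eigenvalues, that grow at
the rate prescribed by the Weyl law \cite{ChYa,HaHe}. The ball maximizes
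$\lambda_2/\lambda_1$ \cite{AsBe1}, and the same constant has recently been
shown to bound $\lambda_5/\lambda_4$ in all dimensions \cite{SoZh} and every
consecutive ratio in the plane \cite{HSZZ}.

Much less is known for the nonlinear problem
\begin{equation}\label{eq}
-\operatorname{div}\big(|\nabla u|^{p-2}\nabla u\big)=\lambda|u|^{p-2}u,
\qquad u\in W^{1,p}_0(\Omega).
\end{equation}
Fleckinger, Harrell and de Th\'elin \cite{FHT} bounded $\lambda_2/\lambda_1$
in terms of $p$ and $d$. The minimax eigenvalues are known to grow like
$k^{p/d}$, with constants that depend on $\Omega$ \cite{GaPe,Fr}. The
linear proofs for higher eigenvalues, however, rely on orthogonality and on
expansions in eigenfunctions, and to our knowledge it has remained open
whether $\lambda_{k+1}/\lambda_k$ is bounded uniformly in $k$ and $\Omega$
when $p\ne2$.

Our first aim is to answer this question. Theorem~\ref{consecutive} gives
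the bound $9^p$ for the eigenvalues of Dr\'abek and Robinson.
Theorem~\ref{weyl} applies to all the usual minimax sequences and compares
any two of their terms, with the Weyl exponent and an absolute constant.

Our second aim is to find what replaces the constant $1+4/d$ in high
dimension. For $\lambda_2/\lambda_1$ the answer, given in
Theorems~\ref{cut} and~\ref{sharp}, changes at $p=2$. It implies that
$\lambda_{k+1}/\lambda_k\to1$ as $d\to\infty$ in a large range of indices.
We do not prove that this convergence is uniform over all $k$, as it is for
$p=2$.

Throughout, $1<p<\infty$, $\Omega\subset\Real^d$ is bounded, open and
nonempty, and functions on $\Omega$ are real and extended by zero. We write
$\|\cdot\|$ for the norm of $L^p(\Real^d)$, $B_R$ for the ball of radius $R$
about the origin, and $\omega_d=|B_1|$.

\begin{definition}\label{def}
For $u\ne0$ let $\nu(u):=\|\nabla u\|/\|u\|$, and put
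$X:=W_0^{1,p}(\Omega)\setminus\{0\}$. The \emph{genus} $\gamma(K)$ of a
compact set $K=-K$ is the least $m$ for which there is an odd continuous map
$K\to\Real^m\setminus\{0\}$.
\begin{description}
\item[\rm E1.] $\lambda_k$ is the infimum of $\max_K\nu^p$ over the compact
sets $K=-K\subset X$ with $\gamma(K)\ge k$;
\item[\rm E2.] $\hat\lambda_k$ is the same infimum over the images $K$ of
odd continuous maps $S^{k-1}\to X$;
\item[\rm E3.] $\LL_k$ is the infimum of $\max_j\nu(u_j)^p$ over
$u_1,\dots,u_k\in X$ with $u_iu_j=0$ for $i\ne j$.
\end{description}
\end{definition}

The $\lambda_k$ are the Lusternik--Schnirelmann eigenvalues of \eqref{eq},
and the $\hat\lambda_k$ are the eigenvalues introduced in \cite{DrRo}. For
$p=2$ both sequences are the usual one. The $\LL_k$ are the energies of
optimal partitions (cf.\ \cite{HHT}). The Borsuk--Ulam theorem gives
\begin{equation}\label{order}
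\lambda_k\le\hat\lambda_k\le\LL_k,
\end{equation}
and the eigenvalues defined by the cohomological index \cite{Pe} lie between
$\lambda_k$ and $\hat\lambda_k$.

Since we want constants free of $p$ and $d$, we record two standard facts in
terms of the single parameter
$$
\sigma:=\max(1,d/p).
$$
The second is Lieb's method of moving localization \cite{Li}.

\begin{proposition}\label{basic}
Let $u\in W^{1,p}(\Real^d)$ and $R>0$.

{\rm(i)} If $|\{u\ne0\}|\le|B_R|$, then $\|u\|\le(R/\sigma)\|\nabla u\|$.

{\rm(ii)} Let $\eta$ be the positive multiple of $(R-|x|)_+$ with
$\|\eta\|=1$, and let $u_y:=\eta(\cdot-y)u$. Then
\begin{equation}\label{lieb}
\int\|u_y\|^p\,dy=\|u\|^p,\qquad
\Big(\int\|\nabla u_y\|^p\,dy\Big)^{1/p}\le\|\nabla u\|+\frac{6\sigma}{R}\|u\|.
\end{equation}
\end{proposition}

\begin{proof}
By scaling we take $R=1$. In (i), symmetrization allows us to assume that
$u\in W_0^{1,p}(B_1)$. The identity
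$d\int|u|^p=-p\int|u|^{p-2}u\,x\cdot\nabla u$ gives
$\|\nabla u\|\ge(d/p)\|u\|$. Integrating $\partial_1u$ inward from both ends
of each chord gives $\|\nabla u\|\ge\|u\|$.

By Fubini's theorem and Minkowski's inequality, (ii) reduces to
$\nu(\eta)\le6\sigma$. We have $\nu(\eta)^p=\prod_{j=1}^d(1+p/j)$, so
$$
p\log\nu(\eta)\le\int_0^d\log\Big(1+\frac ps\Big)ds
=d\log\Big(1+\frac pd\Big)+p\log\Big(1+\frac dp\Big).
$$
Hence $\nu(\eta)\le e(1+d/p)\le6\sigma$.
\end{proof}

We shall also use twice the pointwise inequality
\begin{equation}\label{convex}
\Big|\nabla\Big(\int|f_z|^p\,dz\Big)^{1/p}\Big|^p\le\int|\nabla f_z|^p\,dz,
\end{equation}
obtained by differentiating $\int|f_z|^pdz$ and applying H\"older's
inequality.

\section{Inequalities for consecutive eigenvalues}

In the linear theory a trial function for $\lambda_{k+1}$ is obtained by
multiplying an eigenfunction by a coordinate and projecting. We keep a
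multiplier that depends on one coordinate, but use it to deform $u$ into
$|u|$.

\begin{theorem}\label{consecutive}
For all $p$, $d$, $\Omega$ and $k\ge1$,
\begin{equation}\label{nine}
\hat\lambda_{k+1}^{1/p}\le9\,\hat\lambda_k^{1/p}.
\end{equation}
\end{theorem}

The argument rests on a bound for the cost of vanishing on a hyperplane.

\begin{lemma}\label{plane}
Let $G(s):=\min(1,3|s|)$. If $\nu(u)<1$, then for every $y\in\Real$ the
function $G(x_1-y)u$ is nonzero and $\nu\big(G(x_1-y)u\big)<9$.
\end{lemma}

\begin{proof}
Take $y=0$ and $\|u\|=1$. Let $a$ and $b$ be the $L^p$ norms of $u$ on the
slab $\{|x_1|<1/3\}$ and on its complement. For $0\le t\le1/3$ the map
$x\mapsto x+t\sgn(x_1)e_1$ is injective and preserves measure, and for
$t=1/3$ it carries almost all of the slab into the complement. Therefore
$a\le b+\frac13\|\nabla u\|<b+\frac13$. Since $a+b\ge1$, we get $b>1/3$, and
$$
\|\nabla(Gu)\|\le\|\nabla u\|+3a<2+3b<9b\le9\|Gu\|.\qedhere
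$$
\end{proof}

\begin{proof}[Proof of Theorem~\ref{consecutive}]
By scaling it is enough to show that $\hat\lambda_k<1$ implies
$\hat\lambda_{k+1}\le9^p$. Let $\Phi:S^{k-1}\to X$ be odd and continuous,
with $\nu<1$ on its image $K$. For $u\in K$ and $y\in\Real$ define
$$
S_yu:=G\big((x_1-y)_+\big)\,u+G\big((x_1-y)_-\big)\,|u|.
$$
The map $(y,u)\mapsto S_yu$ is continuous into $W^{1,p}_0(\Omega)$, by
dominated convergence and the continuity of $u\mapsto|u|$. Because
$|S_yu|=|G(x_1-y)u|$, Lemma~\ref{plane} shows that $S_yu$ belongs to
$$
\mathcal N:=\{v\in X:\nu(v)<9\}.
$$
As $\Omega$ is bounded, there is an $L$ with $S_{-L}u=u$ and $S_Lu=|u|$ for
all $u$. Thus $\Phi$ is homotopic in $\mathcal N$ to $|\Phi|$.

Next fix $u_0\in K$ and put $v_t:=(1-t)|u|+t|u_0|$ for $0\le t\le1$. Both
summands are nonnegative, so $v_t\ne0$ and
$$
\|\nabla v_t\|\le(1-t)\|u\|+t\|u_0\|\le2\|v_t\|.
$$
Hence $\Phi$ is homotopic in $\mathcal N$ to a constant map, and it extends
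to a continuous map of the closed upper hemisphere of $S^k$ into
$\mathcal N$. Setting $\Phi(-\theta):=-\Phi(\theta)$, we obtain an odd
continuous map $S^k\to\mathcal N$.
\end{proof}

\begin{remark}
The constant $9$ cannot be replaced by a number less than $2$, for any $p$,
since $\hat\lambda_2=2^p\hat\lambda_1$ on an interval.
\end{remark}

\section{Inequalities of Weyl order}

We now compare two arbitrary eigenvalues. The next estimate has the largest
quantity of \eqref{order} on its left side and the smallest on its right, so
it holds for each of the sequences in Definition~\ref{def} and for any
sequence between them. No attempt is made to optimize the constant.

\begin{theorem}\label{weyl}
Let $C_0:=4\cdot10^5$. For all $p$, $d$, $\Omega$ and $n\ge k\ge1$,
\begin{equation}\label{main}
\LL_n^{1/p}\le C_0\Big(\frac nk\Big)^{1/d}\lambda_k^{1/p}.
\end{equation}
\end{theorem}

Two lemmas are needed. The first bounds the genus by a phase-space volume.
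For $p\le d$ it combines the Fourier argument of Li and Yau \cite{LiYa} with
the substitution $u\mapsto|u|^{p/2}\sgn u$ (cf.\ \cite{Lin}) and, if $p<2$,
with Gaussian averaging in the manner of Ledoux \cite{Le}.

\begin{lemma}\label{genus}
Let $A$ be a union of $J$ balls of radius $\rho$, and let
$\tau\rho\ge\sigma$. Suppose that $K=-K$ is a compact subset of
$W^{1,p}(\Real^d)\setminus\{0\}$ whose elements vanish outside $A$ and
satisfy $\nu<\tau$. Then
$$
\gamma(K)\le J\,(28\,\tau\rho/\sigma)^d.
$$
\end{lemma}

\begin{proof}
We exhibit at most this number of odd continuous functionals with no common
zero on $K$.

Suppose first that $p\le d$, so that $\sigma=d/p$. Put $\kappa:=5p\tau$. Let
$\Pi$ be the projection of $L^2(\Real^d)$ onto the frequencies
$|\zeta|\le\kappa$, and $T:=1_A\Pi\,1_A$. This operator is real and
nonnegative. Since $\omega_d\le(2\pi e/d)^{d/2}$,
$$
\tr T=(2\pi)^{-d}\omega_d\kappa^d|A|\le J(e\kappa\rho/d)^d
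=J(5e\,\tau\rho/\sigma)^d.
$$
Let $\phi_1,\dots,\phi_m$ be a real orthonormal basis of eigenfunctions for
the eigenvalues of $T$ above $1/2$. Then
$m\le2\tr T\le J(28\tau\rho/\sigma)^d$. Our functionals are
$u\mapsto\int w\phi_j$, where $w:=|u|^{p/2}\sgn u$.

Suppose that they all vanish at some $u\in K$, which we normalize by
$\|u\|=1$. Then $\|w\|_2=1$ and $(w,Tw)\le1/2$, that is,
\begin{equation}\label{high}
\int_{|\zeta|>\kappa}|\hat w|^2\,d\zeta\ge\frac12 .
\end{equation}
If $p\ge2$, H\"older's inequality gives
$\|\nabla w\|_2\le\frac p2\|\nabla u\|<\kappa/10$, which contradicts
\eqref{high}. If $p<2$, let $h$ be a centered Gaussian vector with
covariance $s^2I$, where $s:=2/\kappa$. By \eqref{high},
$$
\mathbb E\,\|w(\cdot+h)-w\|_2^2
=2\int\big(1-e^{-s^2|\zeta|^2/2}\big)|\hat w|^2\,d\zeta\ge1-e^{-2}>\frac45 .
$$
On the other hand, $|w(x)-w(x')|^2\le2|u(x)-u(x')|^p$, so the same
expectation is at most
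$$
2\,\mathbb E\,\|h\cdot\nabla u\|^p\le2(s\tau)^p\le\frac45 .
$$
This is again a contradiction.

Now suppose that $p>d$, so that $\sigma=1$. Put $r:=1/(12\tau)$ and choose a
maximal $r$-separated set of points $z$ in $A$. There are at most
$J(1+2\rho/r)^d\le J(25\tau\rho)^d$ of them. The balls $B(z,r)$ cover $A$,
and no point lies in more than $3^d$ of these balls. Our functionals are the
means of $u$ over them. If the mean over such a ball $B$ vanishes, then
$$
\int_B|u|^p\le\frac{(2r)^p}{|B|}\int_0^1\!\!\int_B\!\int_B
|\nabla u(tx+(1-t)x')|^p\,dx\,dx'\,dt\le2^d(2r)^p\int_B|\nabla u|^p,
$$
where we change variables in $x$ for $t\ge1/2$ and in $x'$ otherwise. If all
the means vanished, summation would give
$\|u\|\le12r\|\nabla u\|<\|u\|$.
\end{proof}

The second lemma divides one trial function into many.

\begin{lemma}\label{divide}
Let $v\in X$ with $\nu(v)\le\tau$, and let $M\ge1$. Then there are at least
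$M^d$ functions in $X$ that vanish wherever $v$ does, have pairwise products
zero, and satisfy $\nu\le196M\tau$.
\end{lemma}

\begin{proof}
Normalize $\|v\|=1$ and form $v_y$ as in Proposition~\ref{basic}, with the
radius $r:=\sigma/(8M\tau)$. Then $\tau+6\sigma/r\le49M\tau$. Let
$$
g(y):=\|v_y\|,\qquad Y:=\{y:\|\nabla v_y\|<196M\tau\,\|v_y\|\}.
$$
The set $Y$ is bounded and open. By \eqref{lieb}, $\|g\|=1$ and
$\|g\|_{L^p(Y^c)}\le1/4$. The function $g$ is Lipschitz with compact support,
and \eqref{convex}, applied to $f_z(y)=\eta(z)v(y+z)$, gives
$\|\nabla g\|\le\tau$.

Define $\rho>0$ by $|Y|=|B_\rho|$, and let $t\ge0$ be the least number with
$|\{g>t\}|\le2|Y|$. If $t>0$, then $|\{g\ge t\}\setminus Y|\ge|Y|$. In every
case, therefore, $t|Y|^{1/p}\le\|g\|_{L^p(Y^c)}\le1/4$. Since
$2|Y|\le|B_{2\rho}|$, Proposition~\ref{basic}(i) yields
$$
1\le\|g\|_{L^p(Y)}+\frac14\le\|(g-t)_+\|+t|Y|^{1/p}+\frac14
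\le\frac{2\rho\tau}{\sigma}+\frac12 .
$$
Thus $\rho\ge\sigma/(4\tau)=2Mr$. A maximal $2r$-separated subset of $Y$ has
at least $|Y|/|B_{2r}|\ge M^d$ points, and the corresponding functions $v_y$
have the required properties.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{weyl}]
Let $\tau>\lambda_k^{1/p}$, and choose a compact set $K=-K\subset X$ with
$\gamma(K)\ge k$ on which $\nu<\tau$. Form the functions $u_y$ with the
radius $R:=6\sigma/\tau$, and consider the bounded open set
$$
Y:=\{y:\|\nabla u_y\|<2\tau\|u_y\|\text{ for some }u\in K\}.
$$
For $u\in K$ the function $y\mapsto\|\nabla u_y\|^p-(2\tau)^p\|u_y\|^p$ has a
negative integral over $\Real^d$, by \eqref{lieb}, and it is nonnegative
outside $Y$. Hence its integral over $Y$ is negative. The function
$$
\chi(x):=\Big(\int_Y\eta(x-y)^p\,dy\Big)^{1/p}
$$
is Lipschitz and does not depend on $u$. By \eqref{convex},
\begin{equation}\label{chi}
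\|\nabla(\chi u)\|^p\le\int_Y\|\nabla u_y\|^p\,dy
<(2\tau)^p\int_Y\|u_y\|^p\,dy=(2\tau)^p\|\chi u\|^p .
\end{equation}

Let $y_1,\dots,y_J$ be a maximal $2R$-separated subset of $Y$. Then $\chi$
vanishes outside $\bigcup_iB(y_i,3R)$. By \eqref{chi}, Lemma~\ref{genus}
applies to the set $\chi K$, with $2\tau$ in place of $\tau$ and $\rho=3R$.
It gives
$$
k\le\gamma(K)\le\gamma(\chi K)\le1008^d\,J.
$$
By the definition of $Y$, each of the disjoint balls $B(y_i,R)$ carries an
element of $X$ with $\nu<2\tau$. Apply Lemma~\ref{divide} to each of these
with $M:=1008(n/k)^{1/d}$. We obtain at least $JM^d\ge n$ functions with
pairwise products zero and $\nu\le392M\tau$. Since $392\cdot1008<C_0$, the
theorem follows on letting $\tau\downarrow\lambda_k^{1/p}$.
\end{proof}

\begin{corollary}
For all $p$, $d$, $\Omega$ and $k$ we have
$\lambda_{k+1}\le(2C_0)^p\lambda_k$ and
$\lambda_k\le\hat\lambda_k\le\LL_k\le C_0^p\lambda_k$.
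\end{corollary}

\begin{remark}
The exponent $1/d$ in \eqref{main} cannot be lowered on any domain, because
Lemma~\ref{genus}, applied to a ball containing $\Omega$, gives
$\lambda_n^{1/p}\ge c_\Omega n^{1/d}$ for large $n$. For $p=2$ the bound on
$\lambda_n/\lambda_k$ can be deduced from \cite{ChYa,HaHe}, with a far better
constant.
\end{remark}

\section{Inequalities for the fundamental ratio in high dimension}

For $k=1$ we can use the equation, and we can choose the direction of the
cut. Scale $\Omega$ so that $\lambda_1=1$, and let $u\ge0$ be a first
eigenfunction with $\|u\|=1$. We write
$$
\langle f\rangle:=\int f\,u^p,\qquad \xi:=\nabla u/u\ \text{ on }\{u>0\},
\qquad\xi_e:=e\cdot\xi,
$$
so that $\langle|\xi|^p\rangle=1$. For vectors $a,b$ let
$$
D(a,b):=|a+b|^p-|a|^p-p|a|^{p-2}a\cdot b .
$$
If $G$ is Lipschitz, testing \eqref{eq} with $|G|^pu$ gives the familiar
identity of Picone type
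\begin{equation}\label{sumrule}
\|\nabla(Gu)\|^p-\|Gu\|^p=\big\langle D(G\xi,\nabla G)\big\rangle .
\end{equation}
For $p=2$ this is the double-commutator formula on which the linear theory is
built. Trial functions of the form $Gu$ are also the starting point of
\cite{FHT}. What produces the sharp constant for $p>2$ is that $G$ should
grow like the power $2/p$ of a coordinate.

\begin{theorem}\label{cut}
Suppose either that

{\rm(i)} $1<p<2$, $d\ge1$ and $\delta=12\,d^{-p/2}$, or that

{\rm(ii)} $p\ge2$ and $\delta=c/d$, where $c>2p$ and $d\ge d_0(p,c)$.

\noindent
Then some hyperplane divides $\Omega$ into open sets $\Omega_\pm$ with
$\lambda_1(\Omega_\pm)\le(1+\delta)\lambda_1(\Omega)$. In particular,
$\lambda_2\le\LL_2\le(1+\delta)\lambda_1$.
\end{theorem}

\begin{proof}
It suffices to find a unit vector $e$ and a Lipschitz, piecewise $C^1$
function $h$ on $[0,\infty)$ with $h(0)=0$, such that
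$G=h(|e\cdot x-y|)$ satisfies
\begin{equation}\label{goal}
\big\langle D(G\xi,\nabla G)\big\rangle<\delta\,\langle|G|^p\rangle
\qquad\text{for every }y\in\Real .
\end{equation}
Indeed, let $v_\pm:=h((e\cdot x-y)_\pm)u$, and let $I_\pm$ be the set of $y$
for which $\|\nabla v_\pm\|^p<(1+\delta)\|v_\pm\|^p$. These two sets are
open, and they cover $\Real$ by \eqref{sumrule} and \eqref{goal}. Neither is
all of $\Real$, as $v_\pm=0$ when $\pm y$ is large. Hence they have a common
point $y$, and the hyperplane $e\cdot x=y$ is the one required.

The density $m$ of the variable $e\cdot x$ under the measure $u^pdx$ has
compact support and satisfies $\int|m'|\le p\langle|\xi_e|\rangle$, so
\begin{equation}\label{density}
\sup m\le\frac p2\,\langle|\xi_e|\rangle .
\end{equation}

(i) Take $h(s)=s$. Integrating the inequality
$\big||a|^{p-2}a-|a'|^{p-2}a'\big|\le2^{2-p}|a-a'|^{p-1}$ gives
$D(a,b)\le2^{2-p}|b|^p$. Since $\sum_i|\xi_i|\le\sqrt d\,|\xi|$, some
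coordinate direction $e$ has $\langle|\xi_e|\rangle\le d^{-1/2}$. Among
densities bounded by $p/(2\sqrt d)$, the $p$-th moment about $y$ is least for
the uniform one centered at $y$. Therefore
\begin{equation}\label{moment}
\langle|e\cdot x-y|^p\rangle\ge\frac{d^{p/2}}{(p+1)p^p}.
\end{equation}
This proves \eqref{goal}, because $2^{2-p}(p+1)p^p<12$.

(ii) Fix $0<\varepsilon<1$. There is a constant $C_\varepsilon$, depending
only on $p$ and $\varepsilon$, such that
\begin{equation}\label{taylor}
D(a,b)\le\frac p2(1+\varepsilon)|a|^{p-2}|b|^2
+\frac{p(p-2)}2|a|^{p-4}(a\cdot b)^2+C_\varepsilon|b|^p .
\end{equation}
This follows from Taylor's formula when $|b|/|a|$ is small, and from
homogeneity otherwise. The middle term is read as $0$ at $a=0$, and for $p=2$
we take $C_\varepsilon=0$. Since $\langle|\xi|^2\rangle\le1$ and
$\langle|\xi|^{p-2}\rangle\le1$, some coordinate direction satisfies
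\begin{equation}\label{direction}
\langle\xi_e^2\rangle+\varepsilon\langle|\xi|^{p-4}\xi_e^2\rangle
\le\frac{1+\varepsilon}{d}.
\end{equation}
Put $\ell:=d^{1/4}$ and $h(s):=\min(s^{2/p},\ell^{2/p-1}s)$. Then
$$
h^{p-2}h'^2=\frac4{p^2}\ \text{ for }s>\ell,\qquad
h^{p-2}h'^2\le1,\qquad h'^p\le\ell^{2-p},\qquad h^p\ge s^2-\ell^2 .
$$
By \eqref{density} and \eqref{direction}, the slab
$Z:=\{|e\cdot x-y|\le\ell\}$ has $\langle1_Z\rangle=O(d^{-1/4})$. By
H\"older's inequality
$\langle|\xi|^{p-2}1_Z\rangle\le\langle1_Z\rangle^{2/p}$. Thus
\eqref{taylor} and \eqref{direction} give
$$
\big\langle D(G\xi,\nabla G)\big\rangle\le\frac2p(1+\varepsilon)+o(1)
$$
as $d\to\infty$, uniformly in $y$ and $\Omega$. On the other hand,
$1=-p\langle(e\cdot x-y)\xi_e\rangle$ by integration by parts, and the
Cauchy--Schwarz inequality yields
$$
\langle G^p\rangle\ge\langle(e\cdot x-y)^2\rangle-\ell^2
\ge\frac{d}{p^2(1+\varepsilon)}-\sqrt d .
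$$
If $2p(1+\varepsilon)^2<c$, then \eqref{goal} holds for all large $d$.
\end{proof}

We may apply the theorem again to $\Omega_\pm$ and continue, as Ashbaugh and
Benguria did with nodal domains in the linear case \cite{AsBe2}. This gives:

\begin{corollary}
Under the assumptions of Theorem~{\rm\ref{cut}},
$$
\lambda_n\le\hat\lambda_n\le\LL_n\le(1+\delta)^{\lceil\log_2n\rceil}\lambda_1
\qquad(n\ge1).
$$
In particular, for fixed $p$ the ratio $\lambda_{k+1}/\lambda_k$ tends to $1$
as $d\to\infty$, uniformly in $\Omega$, provided that
$\log k=o(d^{\min(1,p/2)})$.
\end{corollary}

\section{Application to balls and perforated domains}

It remains to test Theorem~\ref{cut} against examples. Let $\Gamma_p(d)$ be
the supremum of $\lambda_2/\lambda_1$ over bounded open sets in $\Real^d$,
and let $\beta_p(d)$ be the value of this ratio for a ball. In this section
$p$ is fixed, $d$ is large, and $c,C$ denote positive constants that depend
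only on $p$.

\begin{theorem}\label{sharp}
As $d\to\infty$,
\begin{align}
&d\,(\Gamma_p(d)-1)\to2p\quad\text{and}\quad d\,(\beta_p(d)-1)\to2p
&&\text{if }p\ge2,\label{above}\\
&c\le d^{p/2}(\Gamma_p(d)-1)\le12\quad\text{and}\quad
d^{p/2}(\beta_p(d)-1)\to0&&\text{if }1<p<2.\label{below}
\end{align}
In particular, for each $p<2$ the ball fails to maximize
$\lambda_2/\lambda_1$ in all sufficiently high dimensions.
\end{theorem}

We first collect some properties of the ground state of the ball $B_R$, with
$R$ chosen so that $\lambda_1=1$. It is radial, positive, decreasing and of
class $C^1$. We keep the notation of the last section, and write $r=|x|$,
$\phi:=|\xi|=-u'/u$ and $\Var f:=\langle f^2\rangle-\langle f\rangle^2$.

\begin{lemma}\label{ball}
The function $\phi$ is nondecreasing, and
\begin{equation}\label{ball1}
\phi^{p-1}\ge\frac rd,\qquad
\frac{d-1}p\Big\langle\frac1r\Big\rangle=\langle\phi\rangle\le1 .
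\end{equation}
If $p\ge2$, then also $R=d/p+O(d^{1/3})$ and $\langle(\phi-1)^2\rangle\to0$,
and every radial Lipschitz function $f$ satisfies
\begin{equation}\label{ball2}
\Var f\le Cd^{2/3}\langle\phi^{p-2}f'^2\rangle .
\end{equation}
\end{lemma}

\begin{proof}
The equation reads $(r^{d-1}|u'|^{p-1})'=r^{d-1}u^{p-1}$. Integrating it and
using that $u$ decreases, we get the first part of \eqref{ball1}. The second
follows from $\int_0^R(r^{d-1}u^p)'dr=0$. The function $\psi:=\phi^{p-1}$
vanishes at $0$ and solves
$$
\psi'=1+(p-1)\psi^{p/(p-1)}-\frac{d-1}r\psi .
$$
At a critical point, $\psi''=(d-1)\psi/r^2>0$. Hence $\psi$ has no local
maximum in $(0,R)$ and is nondecreasing.

Let $p\ge2$. Put $\ell:=d^{1/3}$, $\rho:=(d-1)/p+L\ell$ and
$a(r):=(d-1)/(pr)$, and let $\chi$ be the tent function of height $1$ on
$[\rho,\rho+2\ell]$. For $v:=r^{-(d-1)/p}\chi$,
$$
\nu(v)^p\int\chi^p\,dr=\int|a\chi-\chi'|^p\,dr
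=\int\big(a^p+(a^{p-1})'\big)\chi^p\,dr+\int D(a\chi,-\chi')\,dr .
$$
Since $a$ decreases and $D(a\chi,-\chi')\le C\ell^{-2}$, we have
$\nu(v)^p\le a(\rho)^p+Cd^{-2/3}$. If $L$ is a sufficiently large constant,
this is less than $1$ for large $d$, and so $R\le\rho+2\ell$. By
\eqref{ball1} and Jensen's inequality, $R\ge\langle r\rangle\ge(d-1)/p$.
This proves the statement about $R$ and shows that
$\langle R-r\rangle\le Cd^{1/3}$. Moreover
$\langle\phi\rangle\ge(d-1)/(pR)\to1$ and $\langle\phi^2\rangle\le1$, whence
$\langle(\phi-1)^2\rangle\to0$.

The variable $s:=\sqrt r$ has density proportional to $s^{2d-1}u(s^2)^p$.
This is log-concave, because $\log u$ is concave and decreasing. We use two
known facts: a log-concave law on the line satisfies the Poincar\'e
inequality with constant $12$ times its variance \cite{Bo}, and a nonnegative
log-concave variable $W$ has $\langle W^2\rangle\le2\langle W\rangle^2$
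\cite{KPB}. The second gives
$$
\Var s\le2\langle\sqrt R-s\rangle^2\le\frac2R\langle R-r\rangle^2\le Cd^{-1/3},
$$
and then the first gives $\Var f\le Cd^{-1/3}\langle rf'^2\rangle$. Since
$r\le R\le d$, \eqref{ball1} implies $r\le d\,\phi^{p-2}$, and \eqref{ball2}
follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{sharp}]
The upper bounds on $\Gamma_p(d)$ are contained in Theorem~\ref{cut}. For the
lower bounds we use the fact that an odd continuous functional has a zero on
every set of genus at least two.

\emph{The ball for $p\ge2$.} Let $v\in C_c^\infty(B_R)$, $G:=v/u$ and
$g:=|G|^{p/2}\sgn G$. Convexity of $t^{p/2}$ gives
$D(a,b)\ge\frac p2|a|^{p-2}|b|^2$, so by \eqref{sumrule}
\begin{equation}\label{linearize}
\|\nabla v\|^p-\|v\|^p\ge\frac2p\,\langle\phi^{p-2}|\nabla g|^2\rangle .
\end{equation}
We claim that, uniformly in $g$,
\begin{equation}\label{gap}
\langle\phi^{p-2}|\nabla g|^2\rangle\ge\frac{p^2-o(1)}d\,\Var g .
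\end{equation}
Both sides are diagonal in spherical harmonics, and the radial component is
covered by \eqref{ball2}. Consider a component of positive degree whose
radial factor $f$ has $\langle f^2\rangle=1$. With
$\theta:=\min(1,\phi^{p-2})$, it contributes at least
$$
\langle\phi^{p-2}f'^2\rangle+\frac{d-1}{R^2}\langle\theta f^2\rangle .
$$
Either the first term exceeds $p^2/d$, or $\Var f\le Cd^{-1/3}$ by
\eqref{ball2}. In the latter case
$$
\langle\theta f^2\rangle^{1/2}\ge|\langle f\rangle|\langle\theta\rangle^{1/2}
-(\Var f)^{1/2}=1-o(1),
$$
because $\langle\theta\rangle\to1$. As $R\sim d/p$, this proves \eqref{gap}.
Combining it with \eqref{linearize}, we get
$$
\|\nabla v\|^p-\|v\|^p\ge\frac{2p-o(1)}d
\bigg(\|v\|^p-\Big(\int|v|^{p/2}\sgn(v)\,u^{p/2}\Big)^2\bigg),
$$
and this extends to $W^{1,p}_0(B_R)$ by density. The integral is an odd
continuous functional of $v$. Hence $\beta_p(d)\ge1+(2p-o(1))/d$, which
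completes the proof of \eqref{above}.

\emph{The ball for $p<2$.} The functions $(x_1)_\pm u$ have equal Rayleigh
quotients, and by symmetry \eqref{moment} holds with $e=e_1$. Thus
\eqref{sumrule} gives
$$
d^{p/2}(\beta_p(d)-1)\le C\big\langle D(x_1\xi,e_1)\big\rangle .
$$
The function $D(a,e_1)$ is bounded, and it is $O(|a|^{p-2})$ for large $|a|$,
uniformly in $d$. Fix $\varepsilon>0$. By \eqref{ball1}, and since
$\sqrt d\,x_1/r$ has a uniformly bounded density, the inequalities
$r\ge\varepsilon d$ and $|x_1|\ge\varepsilon r/\sqrt d$ hold outside a set of
$u^pdx$-measure at most $C\varepsilon$. Where they hold,
$|x_1\xi|\ge\varepsilon^{2+1/(p-1)}\sqrt d$. Therefore
$\langle D(x_1\xi,e_1)\rangle\to0$.

\emph{Perforated balls for $p<2$.} The last computation suggests making the
ground state nearly constant on a set that carries a fixed part of its mass.
We do this first with a potential. Let $w_d(s):=(1+s/d)^{d-1}$, and for
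$\alpha\ge0$ define
$$
\Lambda_d(\alpha):=\min_{h(1)=0}
\frac{\int_0^1|h'|^pw_d\,ds+\alpha|h(0)|^p}{\int_0^1|h|^pw_d\,ds}.
$$
As $d\to\infty$ this converges to the corresponding minimum
$\Lambda_\infty(\alpha)>0$ for the weight $e^s$. We have
$\Lambda_\infty(1)>\Lambda_\infty(0)$. Otherwise a minimizer for $\alpha=1$
would vanish at $0$ and also minimize for $\alpha=0$, whereas replacing it by
$\max_{t\ge s}|h(t)|$ would strictly lower the latter quotient. Put
$a:=\Lambda_d(0)\le C$. By concavity in $\alpha$,
\begin{equation}\label{robin}
\Lambda_d(\alpha)\ge a+c\alpha\qquad(0\le\alpha\le1).
\end{equation}

Let $U:=B_d$, and on $W_0^{1,p}(B_{d+1})$ consider
$$
Q(v):=\|\nabla v\|^p+a\int_U|v|^p .
$$
Let $h$ minimize $\Lambda_d(0)$. The function $v_0$ that equals $h(r-d)$ in
the shell and $h(0)$ in $U$ has $Q(v_0)=a\|v_0\|^p$.

Now suppose that $\int_Uv=0$. A set $E\subset B_1$ with $|E|\le|B_1|/2$ has
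relative perimeter at least $(2\omega_{d-1}/\omega_d)|E|\ge c\sqrt d\,|E|$
\cite{Ma}. By scaling and Cheeger's inequality,
$\int_U|v|^p\le Cd^{p/2}\int_U|\nabla v|^p$. The divergence theorem for the
field $|v|^px/d$ gives
$\int_{\partial U}|v|^p\le\int_U(|v|^p+p|v|^{p-1}|\nabla v|)$. Hence, with
$\alpha=c\,d^{-p/2}$,
$$
\int_U|\nabla v|^p\ge\alpha\int_U|v|^p+\alpha\int_{\partial U}|v|^p .
$$
Using the definition of $\Lambda_d(\alpha)$ along each radius of the shell,
and then \eqref{robin}, we find that
\begin{equation}\label{Q}
Q(v)\ge\big(a+c\,d^{-p/2}\big)\|v\|^p\qquad\text{whenever }\int_Uv=0 .
\end{equation}

Finally we fix $d$ and replace the potential by small holes. Choose $\kappa$
so that $B_\kappa$ has $p$-capacity $a$ in $\Real^d$. Let
$\Omega_\varepsilon$ be $B_{d+1}$ with the closed balls of radius
$\kappa\varepsilon^{d/(d-p)}$ removed about those
$z\in\varepsilon\mathbb Z^d$ for which $B(z,\varepsilon)\subset U$. The
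capacity of each hole relative to $B(z,\varepsilon/2)$ is
$a\varepsilon^d(1+o(1))$, and the sum of the corresponding capacitary
potentials tends to $0$ in $L^p$. Subtracting $h(0)$ times this sum from
$v_0$ shows that
$$
\limsup_{\varepsilon\to0}\lambda_1(\Omega_\varepsilon)\le a .
$$
In the other direction we use the lower bound in the homogenization theorem
for periodically perforated media \cite{AnBr}. It states that if $U'$ is a
ball with closure in $U$, and if functions $v_\varepsilon$ that vanish on the
holes converge weakly to $v$ in $W^{1,p}(U')$, then
$$
\liminf\int_{U'}|\nabla v_\varepsilon|^p\ge\int_{U'}\big(|\nabla v|^p+a|v|^p\big).
$$
Choose $v_\varepsilon\in W_0^{1,p}(\Omega_\varepsilon)$ with
$\|v_\varepsilon\|=1$, $\int_Uv_\varepsilon=0$ and
$\|\nabla v_\varepsilon\|^p\le\lambda_2(\Omega_\varepsilon)+\varepsilon$.
These functions are bounded in $W^{1,p}_0(B_{d+1})$, by Theorem~\ref{cut}.
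Along a sequence $\varepsilon\to0$ they converge weakly, and strongly in
$L^p$, to a function $v$ with $\|v\|=1$ and $\int_Uv=0$. We apply the quoted
inequality in $U'$ and weak lower semicontinuity outside $U'$, and let $U'$
increase to $U$. By \eqref{Q}, along this sequence
$$
\liminf\lambda_2(\Omega_\varepsilon)\ge Q(v)\ge a+c\,d^{-p/2}.
$$
Since $a\le C$, this gives the remaining inequality in \eqref{below}.
\end{proof}

\end{document}
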